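\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[A short proof of increasing hyperbolicity]{A short proof of increasing hyperbolicity for level covers of varieties supporting a variation of Hodge structures}
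\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a complex variety $X$ carrying an integral variation of Hodge structures with quasi-finite period map, a theorem of Brunebarbe says that the smallest canonical volume of a subvariety of the level cover $X(p)$ tends to infinity with the prime $p$. We give a short proof, valid for all levels. It rests on one section of a power of the Griffiths line bundle that vanishes at infinity, which we obtain from H\"ormander's estimate and a dimension count. This line bundle is never extended to a compactification, and we use neither the nilpotent and $\mathrm{SL}_2$-orbit theorems nor any criterion for bigness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Consider a complex algebraic variety $X$ and a variation of complex polarized Hodge structures ($\bC$-VPHS) on $X$ whose period map has discrete fibres. The subvarieties of $X$ are then of log-general type, but they may well be rational, as the modular curves of small level are. Raising the level makes the genus of a modular curve grow without bound, and Brunebarbe \cite{Bru} extended this fact to all subvarieties of the level covers of $X$. For related results see \cite{Mum,Nad,BruENS,Cad,Mem} on locally symmetric varieties and \cite{Deng,BB,CD} on general variations. The purpose of this note is to prove Brunebarbe's theorem with classical tools only.

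Let $\cL_\bZ$ be a local system of free $\bZ$-modules of rank $r$ on $X$. The points of the level cover $X(n)$ are the pairs formed by a point $x\in X$ and a basis of $\cL_{\bZ,x}\otimes\bZ/n\bZ$. Thus $X(n)\to X$ is a finite \'etale torsor under $\Gl(r,\bZ/n\bZ)$. Subvarieties will always be closed, integral and of positive dimension.

\begin{theorem}[{\cite[Theorem 1.1]{Bru} for prime $n$}]\label{main}
Let $X$ be a complex algebraic variety and $\cL_\bZ$ a torsion-free $\bZ$-local system on $X$ such that $\cL_\bC$ underlies a $\bC$-VPHS whose period map has discrete fibres. For every $v>0$ there is an integer $n_v$ such that $\vol(Y)\geq v$ for all $n\geq n_v$ and all subvarieties $Y$ of $X(n)$. In particular these subvarieties are of general type.
\end{theorem}

Here $\vol(Y)=\limsup_j d!\,j^{-d}\,h^0(\bar Y,jK_{\bar Y})$, where $d=\dim Y$ and $\bar Y$ is a smooth projective model of $Y$. After a reduction to the case where $X$ is smooth and affine, the proof has two parts.
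\begin{enumerate}
\item We construct a cusp form on $X$. At large level it cancels the poles of the Hodge-theoretic volume form of $Y$. This gives $\vol(Y)\geq \varepsilon\deg Y$, with $\varepsilon>0$ independent of $n$ and $Y$, unless the cusp form vanishes on $Y$.
\item We check that $\deg Y$ tends to infinity with $n$, uniformly in $Y$.
\end{enumerate}
The precise statements follow.

\subsection{Cusp forms}
Let $X$ be a smooth connected affine variety of dimension $m\geq1$. Write $X=\bar X-D$, with $\bar X$ smooth projective and $D$ a simple normal crossing divisor, and let $s_D$ be the canonical section of $\cO(D)$. Fix a very ample line bundle $A$ such that $K_{\bar X}+2A+3D$ is very ample too. Line bundles on $\bar X$ are given smooth hermitian metrics. The Griffiths line bundle $L$ of a variation on $X$ (see Section~\ref{hodge}) is regarded only as a holomorphic line bundle on $X$, with its Hodge metric.

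\begin{theorem}\label{cusp}
Let $\bV$ be a $\bC$-VPHS on $X$ whose period map is immersive at some point. There exist an integer $k\geq1$ and a holomorphic section $\sigma$ of $L^k\otimes A^{-1}$ on $X$ such that $|\sigma|\leq|s_D|$ and the zeros of $\sigma$ lie in a Zariski-closed subset $Z\subsetneq X$.
\end{theorem}

\subsection{Degrees and ramification in level covers}
Suppose that $X$ is locally closed in $\bP^N$. The degree of a $d$-dimensional subvariety $Y\subset X(n)$ is the number of points of $Y$ lying over a general linear subspace of codimension $d$.

\begin{prop}\label{degree}
If $\cL_\bZ$ has infinite monodromy on the smooth locus of every irreducible curve in $X$, then the smallest degree of a subvariety of $X(n)$ tends to infinity with $n$.
\end{prop}

At the boundary, a statement about the unit disk $\Delta$ will be enough.

\begin{prop}\label{ramification}
Let $\cL_\bZ$ be a torsion-free $\bZ$-local system on $\bar X-D$ and let $c\geq1$. There is an integer $n_0$ with the following property. Let $f:\Delta\to\bar X$ be holomorphic with $f^{-1}(D)=\{0\}$, and suppose that the local system $f^*\cL_\bZ$ on $\Delta^*$ is trivial modulo some $n\geq n_0$. Then $\ord_0f^*D\geq c$, or $f^*\cL_\bZ$ is trivial.
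\end{prop}

\subsection{Relation to earlier work}
The plan of combining a curvature inequality, the positivity of $L$ and the growth of degrees is that of \cite{Bru}. There it is carried out with the parabolic extension of $L$, the results of Cattani--Kaplan--Schmid and Koll\'ar on its Chern form, augmented base loci, restricted volumes and families of normal cycles. Deng \cite[Theorem B]{Deng} obtains one cover all of whose subvarieties are of general type, using the extension theory of Simpson and Mochizuki. Cadorel and Deng \cite{CD} saw that Schmid's theory can be avoided in questions of this kind. They replace $L$ by the class of a current on $\bar X$, and rely on Boucksom's bigness criterion \cite{Bou} and on the theory of non-K\"ahler loci. The main theorems of these last two papers do not concern the growth of volumes.

None of these tools is needed below. The simplification comes from Theorem~\ref{cusp}, which has a direct proof, and whose conclusion is a pointwise inequality on $X$. It can therefore be pulled back to any $Y$, with no cohomology class to identify and no compactification of $X(n)$ to study.

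The individual ideas have the following sources. Playing cusp forms against ramification goes back to Tai and Mumford \cite{Mum}. Sommese \cite{Som} applied $L^2$ estimates to period maps. The count in Section~\ref{forms} is Kodaira's lemma combined with Siegel's method, in the manner of Mok and Zhong \cite{MZ}, and the comparison with a Poincar\'e potential is also used in \cite{Deng,CD}. Proposition~\ref{degree} and the boundedness argument behind it come from \cite[Section 4]{Bru}; we shorten the proof by passing to curves. The alternative in Proposition~\ref{ramification} is the idea behind Deng's construction of his cover. The facts in Section~\ref{hodge} are known \cite{GS,Gri,BB}, and we reprove them to show how little they require. We do not consider the statements of \cite{Bru} on gonality.

\section{Preliminaries in Hodge theory}\label{hodge}

We write $\ddc=\sqrt{-1}\,\partial\bar\partial$, and psh for plurisubharmonic. A hermitian line bundle with local holomorphic frame $e$ has curvature form $-\ddc\log|e|^2$. Two classical extension theorems will be used. Let $B$ be a nowhere dense closed analytic subset of a complex manifold $M$.
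\begin{itemize}
\item (Grauert--Remmert \cite{GR}) A psh function on $M-B$ extends to a psh function on $M$ if it is locally bounded above near $B$, or if $B$ has codimension at least $2$.
\item (Bishop \cite[Theorem 3]{Bis}) A pure-dimensional closed analytic subset of $M-B$ with locally finite volume near $B$ has analytic closure in $M$.
\end{itemize}

\subsection{The Griffiths line bundle and its curvature}
Let $\bV=(\cL,\cF^\bullet,h)$ be a $\bC$-VPHS on a connected complex manifold $S$. Put $E^p=\cF^p/\cF^{p+1}$, and give $E=\bigoplus E^p$ the Hodge metric. The differential of the period map is the Higgs field $\theta:T_S\to\End(E)$. It is holomorphic, and its values at a point commute and send $E^p$ to $E^{p-1}$. The Hodge decomposition identifies $E$ with the smooth bundle underlying $\cL$. The flat connection then becomes $\nabla_E+\theta+\theta^*$, where $\nabla_E$ is the Chern connection, and the curvature of $\nabla_E$ is
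\[
R(\xi,\bar\xi)=[a^*,a],\qquad a=\theta(\xi);
\]
see \cite{Gri} or \cite[Section 8]{Sim}. Set
\[
L=\bigotimes_p(\det E^p)^{p},\qquad q=\sum_pp^2\operatorname{rk}E^p.
\]
We assume that the integer $q$ is positive, as it is whenever $\theta\neq0$. In local coordinates, let $g=(g_{j\bar l})$ be the Gram matrix of the $\theta(\partial/\partial z_j)$ for the inner product $\langle a,b\rangle=\tr(ab^*)$, and put $\omega=\sqrt{-1}\sum g_{j\bar l}\,dz_j\wedge d\bar z_l\geq0$. The formation of $L$, $q$ and $\omega$ commutes with pullback.

\begin{lem}\label{curvature}
The curvature form of $L$ is $\omega$, and $q\,\ddc\log\det g\geq\omega$ wherever $\det g\neq0$.
\end{lem}

\begin{proof}
Let $Q$ act on $E^p$ as multiplication by $p$, and let $a=\theta(\xi)$. Since $[a,Q]=a$,
\[
\tr(Q[a^*,a])=\tr([a,Q]a^*)=|a|^2.
\]
This is the first assertion. By Cauchy--Schwarz it also gives $|a|^4\leq q\,|[a^*,a]|^2$.

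Where $\det g\neq0$, the map $\theta$ makes $T_S$ a holomorphic subbundle of $\End(E)$. For $\xi\neq0$, complete $b_1=a/|a|$ to an orthonormal basis $(b_j)$ of its fibre. Curvature decreases in subbundles and $[a,b_j]=0$, so
\[
\partial_\xi\partial_{\bar\xi}\log\det g\geq-\sum_j\langle[[a^*,a],b_j],b_j\rangle=\sum_j|[a^*,b_j]|^2\geq\frac{|[a^*,a]|^2}{|a|^2}\geq\frac{|a|^2}{q}.\qedhere
\]
\end{proof}

In dimension one the lemma reads $q\,\partial_z\partial_{\bar z}\log g\geq g$ where $g>0$. The Ahlfors--Schwarz lemma therefore gives
\begin{equation}\label{schwarz}
g\leq\frac{2q}{(1-|z|^2)^2}\ \text{ if }S=\Delta,\qquad
g\leq\frac{2q}{|z|^2(\log|z|^2)^2}\ \text{ if }S=\Delta^*.
\end{equation}

\subsection{Variations with trivial monodromy}

\begin{lem}[Griffiths]\label{trivial}
Suppose that $\cL$ is trivial.
\begin{enumerate}
\item If $S=\Delta^*$, then $\bV$ extends to a $\bC$-VPHS on $\Delta$.
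\item If $S$ is an algebraic curve, then $\theta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w\neq0$ be a flat section and $a=\theta(\partial/\partial z)$. From $\nabla_Ew=-(\theta+\theta^*)w$ we get
\begin{equation}\label{flat}
\partial_z|w|^2=-2\langle aw,w\rangle,\qquad\partial_z\partial_{\bar z}|w|^2=2|aw|^2+2|a^*w|^2.
\end{equation}
As $|\langle aw,w\rangle|^2\leq|aw|\,|a^*w|\,|w|^2$, the function $\log|w|^2$ is subharmonic.

(1) We have $|\partial_z\log|w|^2|\leq2|a|$. Integrating along radii with \eqref{schwarz} gives $\log|w|^2=O(\log|\log|z||)$ near $0$. The maximum principle, applied to $\log|w|^2+\varepsilon\log|z|$ with $\varepsilon\to0$, shows that $|w|$ is bounded near $0$. Since $h$ is non-degenerate and $|h(w,w')|\leq|w|\,|w'|$, the Hodge metric is then uniformly equivalent near $0$ to a constant metric.

The differential of the map $z\mapsto\cF^p_z$ to a Grassmannian is induced by $a$, so by \eqref{schwarz} this map has finite area near $0$. It extends holomorphically to $\Delta$, by Bishop's theorem applied to its graph. The projectors onto the Hodge summands are bounded, so they converge along some sequence $z\to0$. The limit is an $h$-orthogonal decomposition that splits $\cF^\bullet_0$, and $(-1)^ph$ is positive definite on its $p$-th summand by the equivalence of metrics. Hence $\cF_0^\bullet$ is a polarized Hodge structure. Transversality at $0$ holds by continuity.

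(2) By (1) we may suppose that $S$ is compact. Then every $|w|^2$ is constant, and $aw=0$ by \eqref{flat}.
\end{proof}

\section{Construction of a cusp form}\label{forms}

This section proves Theorem~\ref{cusp}. Give $A$ a metric whose curvature form $\beta$ is K\"ahler, and measure volumes with $\beta$. Let $W_k$ be the space of square-integrable holomorphic sections of $K_{\bar X}\otimes A\otimes L^k$ on $X$. We will see that $\dim W_k$ grows at least like $k^m$, while vanishing on a fixed hypersurface imposes only $O(k^{m-1})$ conditions.

The letter $C$ stands for positive constants independent of $k$. Choose finitely many charts $\Delta^m\subset\bar X$, each relatively compact in a larger chart, in which $D=\{z_1\cdots z_\nu=0\}$ for some $\nu\geq0$, and such that the polydisks $\frac12\Delta^m$ cover $\bar X$.

\subsection{Growth of sections at infinity}

\begin{lem}\label{potential}
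There is a smooth function $\rho\leq0$ on $X$ such that $\omega\leq C\beta+\ddc\rho$, and such that $\log|s_D|^2-k\rho$ is bounded above for each $k\geq1$.
\end{lem}

\begin{proof}
Let $s_j$ be the canonical sections of the components of $D$, scaled so that $\ell_j=-\log|s_j|^2\geq1$. Apply \eqref{schwarz} to the coordinate disks of a chart. On $\frac12\Delta^m-D$ we get $g_{j\bar j}\leq C|z_j|^{-2}(\log|z_j|)^{-2}$ for $j\leq\nu$, and $g_{j\bar j}\leq C$ for $j>\nu$. A positive semidefinite $m\times m$ matrix is at most $m$ times its diagonal part. Also, for the component $\{z_j=0\}$, the function $\ell_j+\log|z_j|^2$ is smooth. Hence
\[
\omega\leq C\Big(\beta+\sum_j\ell_j^{-2}\sqrt{-1}\,\partial\ell_j\wedge\bar\partial\ell_j\Big)\quad\text{on }X.
\]
The $j$-th term of the sum equals $-\ddc\log\ell_j+\ell_j^{-1}\ddc\ell_j$, and $\ddc\ell_j$ extends smoothly to $\bar X$. So $\rho=-C\sum\log\ell_j$ has the first property. The second holds because $-\ell+kC\log\ell$ is bounded above for $\ell\geq1$.
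\end{proof}

\begin{lem}\label{bezout}
For nonzero $s\in W_k$, the function $u_s=\log|s|^2+k\rho+\log|s_D|^2$ extends to a quasi-psh function on $\bar X$ with $\ddc u_s\geq-Ck\beta$. If $V\subset\bar X$ is a closed connected submanifold of dimension $d\geq1$ and $s$ is nonzero at some point of $V\cap X$, then
\begin{equation}\label{mass}
\int_{\dv(s|_{V\cap X})}\beta^{d-1}\leq Ck\int_V\beta^d.
\end{equation}
The constant $C$ does not depend on $s$.
\end{lem}

\begin{proof}
By Lemmas~\ref{curvature} and \ref{potential}, the function $F=|s|^2e^{k\rho}$ satisfies $\ddc\log F\geq-Ck\beta$ on $X$. Thus, in a chart, $Fe^{Ck|z|^2}$ is psh off $D$. It is also integrable, since $\rho\leq0$. For $z\in\frac12\Delta^m-D$, the open polydisk with centre $z$ and radii $|z_1|,\dots,|z_\nu|,\frac12,\dots,\frac12$ lies in $\Delta^m-D$. The mean value inequality on it gives $F(z)=O(|z_1\cdots z_\nu|^{-2})$. So $u_s=\log(F|s_D|^2)$ is bounded above, and it extends as claimed.

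The current $Ck\beta|_V+\ddc(u_s|_V)$ on the compact manifold $V$ is positive, and has mass $Ck\int_V\beta^d$ by Stokes' theorem. On $V\cap X$ it dominates the current of integration on $\dv(s|_{V\cap X})$, by the Poincar\'e--Lelong formula. This proves \eqref{mass}.
\end{proof}

\subsection{Existence of sections}
We use H\"ormander's theorem in the following form \cite[Corollary 5.3]{Dem}. Let $M$ be a holomorphic line bundle on a Stein manifold of dimension $m$ with K\"ahler form $\beta$, and give $M$ a possibly singular metric of curvature at least $\beta$. Then every $\bar\partial$-closed square-integrable $M$-valued $(m,1)$-form is $\bar\partial$ of a square-integrable $(m,0)$-form.

\begin{lem}\label{many}
We have $\dim W_k\geq k^m/C$ for all large $k$.
\end{lem}

\begin{proof}
Take a coordinate ball $\{|z|<1\}\subset X$ on which $\omega>0$, and a smooth function $\chi\geq0$ compactly supported in it and equal to $1$ near $0$. For small $\eta>0$, the function $\psi=\eta\chi\log|z|^2\leq0$ satisfies $\ddc\psi\geq-\omega$ on $X$. Multiplied by $e^{-k\psi}$, the metric of $A\otimes L^k$ still has curvature at least $\beta$.

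Let $\tau$ be a holomorphic section of $K_{\bar X}\otimes A\otimes L^k$ on the ball. The form $\bar\partial(\chi\tau)$ has compact support not containing $0$. So we can solve $\bar\partial\tau'=\bar\partial(\chi\tau)$ on $X$ with $\int_X|\tau'|^2e^{-k\psi}\beta^m<\infty$, and then $\chi\tau-\tau'\in W_k$. Near $0$ the section $\tau'$ is holomorphic and $|\tau'|^2|z|^{-2k\eta}$ is integrable, so $\ord_0\tau'>k\eta-m$. Thus $W_k$ surjects onto the space of jets of order $\lfloor k\eta\rfloor-m$ at $0$, whose dimension is $\binom{\lfloor k\eta\rfloor}{m}$.
\end{proof}

\subsection{Proof of Theorem \ref{cusp}}
Let $t$ be a general section of $K_{\bar X}+2A+3D$. Its divisor $H$ is smooth and has no component in $D$. On each component $V$ of $H$ fix a point $x_V\in X$. By Lelong's inequality, the multiplicity of an effective divisor at $x_V$ is at most a constant times its volume in a fixed small ball of $V\cap X$ around $x_V$. So \eqref{mass} shows that, for $s\in W_k$, if $s|_{V\cap X}$ vanishes at $x_V$ to order greater than $Ck$, then it vanishes identically. Vanishing on $H\cap X$ therefore imposes $O(k^{m-1})$ linear conditions on $W_k$. (For $m=1$ this is clear, as $H$ is finite.) By Lemma~\ref{many}, for some $k$ there is a nonzero $s\in W_k$ that vanishes on $H\cap X$. Put
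\[
\sigma=s\,s_D^3/t\in H^0(X,L^k\otimes A^{-1}).
\]
Then
\[
\log\frac{|\sigma|^2}{|s_D|^2}=\big(u_s-\log|t|^2\big)+\big(\log|s_D|^2-k\rho\big).
\]
The second term is bounded above by Lemma~\ref{potential}. The first is quasi-psh with $\ddc\geq-Ck\beta$ on $\bar X-H$, by Lemma~\ref{bezout}. The same holds on $X$, because $s/t$ is holomorphic there. The remaining set $H\cap D$ has codimension at least $2$, so this term extends to a quasi-psh function on $\bar X$ and is bounded above too. After scaling, $|\sigma|\leq|s_D|$.

Finally, $\dv(s)$ has finite volume, by \eqref{mass} with $V=\bar X$. The theorems of Bishop and Chow show that its support $Z$ is algebraic, and $Z$ contains the zeros of $\sigma$.\qed

\section{Degrees in level covers}

\begin{proof}[Proof of Proposition \ref{degree}]
Fix an integer $\delta\geq1$. Cutting a subvariety of degree at most $\delta$ by general hyperplanes and taking a component yields a curve of degree at most $\delta$. It is therefore enough to show that $X(n)$ contains no such curve when $n$ is large.

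For an irreducible curve $B\subset X$, let $\Gamma_B\subset\Gl(r,\bZ)$ be the monodromy group on the smooth locus of $B$. It is defined up to conjugacy, and is unchanged when finitely many more points are removed. If $Y\subset X(n)$ is a curve with image $B$, then
\[
\deg Y=\#(\Gamma_B\bmod n)\cdot\deg\bar B,
\]
where $\bar B$ is the closure in $\bP^N$. The first factor tends to infinity with $n$, because $\Gamma_B$ is infinite and reduction modulo a large integer is injective on any given finite set of matrices. So it suffices to prove that the curves with $\deg\bar B\leq\delta$ give only finitely many conjugacy classes of groups $\Gamma_B$.

Such a curve $\bar B$ is cut out set-theoretically by forms of degree $\delta$, as one sees by taking cones over it. Let $M$ be the dimension of the space of these forms, and $P$ the space of $M$-tuples of them. Then $B$ is a fibre of
\[
\{(F,x)\in P\times X\mid F(x)=0\}\longrightarrow P.
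\]
By Hardt's theorem (\cite{Har}, \cite[Theorem 9.3.2]{BCR}), the target of a continuous semialgebraic map has a finite partition into path-connected sets over each of which the map is topologically a product. Suppose that two curves $B$ and $B'$ are fibres over the same piece. A path in that piece gives a homeomorphism $\phi:B\to B'$ which, as a map to $X$, is homotopic to the inclusion of $B$. Hence $\phi^*(\cL_\bZ|_{B'})\simeq\cL_\bZ|_B$. Removing the finite set $B_{\rm sing}\cup\phi^{-1}(B'_{\rm sing})$, we see that $\Gamma_B$ and $\Gamma_{B'}$ are conjugate.
\end{proof}

\section{Ramification at infinity}

\begin{proof}[Proof of Proposition \ref{ramification}]
Cover $\bar X$ by finitely many polydisks in which $D=\{z_1\cdots z_\nu=0\}$. For each of them let $T_1,\dots,T_\nu\in\Gl(r,\bZ)$ be the commuting local monodromies, and form the products
\[
T_1^{a_1}\cdots T_\nu^{a_\nu},\qquad a_j\geq0,\quad a_1+\dots+a_\nu<c.
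\]
This is a finite list of matrices. Choose $n_0$ so that none of them, other than the identity, is congruent to the identity modulo an integer $n\geq n_0$.

Given $f$, take a polydisk containing $f(0)$ and put $a_j=\ord_0(z_j\circ f)$. Then $\ord_0f^*D=\sum a_j$, and the monodromy of $f^*\cL_\bZ$ is conjugate in $\Gl(r,\bZ)$ to $\prod T_j^{a_j}$. If $\sum a_j<c$, this product is on the list and is trivial modulo $n$, so it is the identity.
\end{proof}

\begin{rem}
Unlike \cite[Theorem 5.1]{Bru}, the proposition does not assume that the $T_j$ have infinite order. This matters, because shrinking $X$ to an affine open set can create boundary components with trivial monodromy.
\end{rem}

\section{Proof of Theorem \ref{main}}

\subsection{The volume dominates the degree}
Suppose first that $X$ is smooth, connected and affine, of dimension $m\geq1$. A holomorphic map with discrete fibres is immersive somewhere, so Theorem~\ref{cusp} provides $k$, $\sigma$ and $Z$. Embed $\bar X$ in projective space by $A$. Put $c=qk$, and let $n_0$ be given by Proposition~\ref{ramification}.

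\begin{prop}\label{inequality}
If $n\geq n_0$ and $Y\subset X(n)$ is a subvariety of dimension $d$ whose image is not contained in $Z$, then $c^d\vol(Y)\geq\deg Y$.
\end{prop}

\begin{proof}
Choose a smooth projective model $\bar Y$ of $Y$ on which the map to $\bar X$ is a morphism $f$. Pull the variation back to $Y^\circ=f^{-1}(X)$. Its local system is trivial modulo $n$ on a dense Zariski-open subset, hence on $Y^\circ$. Its period map is generically immersive, since $f$ is generically an immersion and the period map of $X$ has discrete fibres.

Given local coordinates $z_1,\dots,z_d$ on $\bar Y$ and a local frame $e$ of $f^*A$, set
\[
\varphi=c\log\det g+\log|f^*\sigma\otimes e|^2
\]
on $Y^\circ$. Here $g$ is the Gram matrix of the pulled-back variation, and the norm is the Hodge norm on $f^*L^k$. These functions are not identically $-\infty$, and they transform as the local weights of a metric on $cK_{\bar Y}-f^*A$. Where $\varphi$ is finite, Lemma~\ref{curvature} gives
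\[
\ddc\varphi\geq k\,f^*\omega-k\,f^*\omega=0.
\]
As $\exp\varphi$ is continuous, $\varphi$ is psh on $Y^\circ$.

We claim that $\varphi$ is bounded above near every smooth point of the reduced divisor $f^{-1}(D)$. Take a chart $\Delta^d$ centred there in which $f^*D=\mu\cdot\{z_1=0\}$. Near the origin, \eqref{schwarz} applied to the coordinate disks gives $g_{j\bar j}=O(1)$ for $j\geq2$. Since $\det g\leq\prod g_{j\bar j}$ and $|\sigma|\leq|s_D|$, we obtain
\[
\exp\varphi=O\big(g_{1\bar1}^{\,c}\,|z_1|^{2\mu}\big).
\]
If $\mu\geq c$, this is bounded, because $g_{1\bar1}=O(|z_1|^{-2})$ by \eqref{schwarz}. If $\mu<c$, Proposition~\ref{ramification} shows that the monodromy is trivial on each punctured disk in the $z_1$-direction. By Lemma~\ref{trivial}(1) the variation extends to each of the full disks. The first inequality of \eqref{schwarz} then gives $g_{1\bar1}\leq2q(1-|z_1|^2)^{-2}$ on all of them. This proves the claim.

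The functions $\varphi$ therefore extend as psh functions across the smooth locus of $f^{-1}(D)$, and then across its singular locus, which has codimension at least $2$. A line bundle having a metric with psh weights is pseudoeffective \cite[Chapter 6]{Dem}, and adding a pseudoeffective class does not decrease the volume \cite[Section 2.2.C]{Laz}. Since $f^*A$ is globally generated,
\[
c^d\vol(Y)=\vol(cK_{\bar Y})\geq\vol(f^*A)=(f^*A)^d=\deg Y.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Keep $X$ smooth, connected and affine. The monodromy is infinite on the smooth locus of every irreducible curve in $X$. Otherwise it would be trivial on a finite \'etale cover, and Lemma~\ref{trivial}(2) would make the period map constant along the curve. So Propositions~\ref{degree} and \ref{inequality} both apply. For large $n$ they give
\[
\vol(Y)\geq c^{-m}\deg Y\geq v
\]
for every subvariety $Y\subset X(n)$ whose image is not contained in $Z$.

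Now let $X$ be arbitrary and non-empty. The hypotheses pass to closed subsets,\footnote{This includes Griffiths transversality along subsets of the singular locus. It holds on a resolution of $X$ by continuity, and every subvariety of $X$ is the image of a subvariety of the resolution under a generically submersive map.} so by noetherian induction we may assume the theorem for every proper closed subset of $X$. Choose a non-empty smooth connected affine open set $U\subset X$. Let $Z\subsetneq U$ be as above, or $Z=\emptyset$ if $U$ is a point. If the image of $Y\subset X(n)$ meets $U-Z$, then $\vol(Y)=\vol(Y\cap U(n))\geq v$ once $n$ exceeds a bound independent of $Y$. Every other $Y$ lies over the proper closed subset $X-(U-Z)$, which does not depend on $n$, and the induction hypothesis applies.\qed

\begin{rem}
The integral structure served only to define the covers. Suppose that $X$ is connected, and let $\Gamma$ be the monodromy group of any $\bC$-VPHS on $X$ whose period map has discrete fibres. The same proof applies to the covers given by any sequence of normal subgroups $\Gamma_n\subset\Gamma$ of finite index such that each $\gamma\neq1$ lies in only finitely many $\Gamma_n$.
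\end{rem}

\end{document}
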